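# A short proof of polynomial Sobolev bounds for the cubic NLS with harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Song, Zhang and Zheng on the growth of Sobolev norms for the defocusing cubic Schrödinger equation with harmonic potential. It covers dimensions two and three and every real $s>1$. In dimension two it also lowers the growth exponent from $\frac23(s-1)$ to $\frac12(s-1)$.

## 1. Introduction

Let $d\in\{2,3\}$, $H=-\Delta+|x|^2$ and $\|f\|_{\mathcal H^s}=\|H^{s/2}f\|_{L^2(\mathbb R^d)}$. Consider

$$i\partial_tu-Hu=|u|^2u,\qquad u(0)=u_0\in\mathcal H^s. \tag{1}$$

**Known results.** Planchon, Tzvetkov and Visciglia [PTV] proved $\|u(t)\|_{\mathcal H^s}\lesssim(1+|t|)^{\frac23(s-1)+}$ for $d=2$ and even integers $s$. Song, Zhang and Zheng [SZZ, Theorem 1.1] extended this to all real $s>1$, and obtained $(1+|t|)^{(s-1)+}$ for $d=3$. To my knowledge these are the best previous bounds, and [SZZ] is the only previous proof in this generality.

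Both proofs use Bourgain spaces and bilinear Strichartz estimates for $H$ (see also [BPT]). The proof in [SZZ] further needs almost orthogonality and product identities for eigenfunctions, a multilinear spectral multiplier theorem, and a dyadic case analysis of quartic and sextic error terms.

**Theorem.** *Let $s>1$ and $\delta>0$, and let $u\in C(\mathbb R;\mathcal H^s)$ be the global solution of* (1). *Then for all $t\in\mathbb R$,*

$$\|u(t)\|_{\mathcal H^s}\le C\Big(\|u_0\|_{\mathcal H^s}+(1+|t|)^{\frac{s-1}{4-d}+\delta}\Big),$$

*where $C$ depends only on $s$, $\delta$ and an upper bound for $\|u_0\|_{\mathcal H^1}$.*

**What is new.** The Theorem contains [SZZ, Theorem 1.1] and improves its exponent when $d=2$. The proof uses none of the tools listed above, and no Littlewood–Paley decomposition or eigenfunctions. It has three steps.

1. Mehler's formula writes the equation for $e^{itH}u$ as an explicit integral over parallelograms.
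2. An integration by parts in time replaces the solution by a single nonnegative, time-independent function.
3. The resulting positive integrals are estimated by Cauchy–Schwarz.

**Borrowed ideas.** Step 1 is a form of the lens transform (see [C], and [GHT] for the resonant equation). Iterating a local increment bound goes back to Bourgain [B1]. The truncated weight and its symmetrization come from the $I$-method and its upside-down version [CKSTT, S]. An increment of size $N^{-2+}$ was obtained on flat $\mathbb R^2$ in [CKSTT] by a resonant decomposition, and Takaoka [Tk] obtained the exponent $\frac12(s-1)$ on $\mathbb R\times\mathbb T$. Lemma 2 uses the Cauchy–Schwarz argument behind the Euclidean bilinear estimate [B2]. The second half of Lemma 3 is an elementary inequality of Loomis–Whitney type (compare [BHT]).

## 2. Standard facts and a reduction

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|f\|_{L^2_\sigma}=\|\langle x\rangle^\sigma f\|_2$, and let $\hat f$ be the unitary Fourier transform. Fix $0<\varepsilon<\min(\frac17,s-1)$. Implicit constants depend only on $s$, $\varepsilon$ and the bound for $\|u_0\|_{\mathcal H^1}$.

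We quote four classical facts.

**(F1) Norm equivalence** [DG]. For $\sigma\ge0$, we have $\|f\|_{\mathcal H^\sigma}\simeq\|f\|_{L^2_\sigma}+\|\hat f\|_{L^2_\sigma}$.

**(F2) Product estimate** [T, Lemma A.8]. For $\sigma\ge0$, the usual Sobolev norms satisfy $\|vw\|_{H^\sigma}\lesssim\|v\|_\infty\|w\|_{H^\sigma}+\|v\|_{H^\sigma}\|w\|_\infty$. With (F1), this gives
$$\||v|^2v\|_{\mathcal H^\sigma}\lesssim\|v\|_\infty^2\|v\|_{\mathcal H^\sigma}.$$

**(F3) Cauchy theory in the energy space** [C, §2.2]. Equation (1) is solved by contraction in a ball of $L^\infty_t\mathcal H^1\cap L^{8/d}_tW^{1,4}$. The radius and the existence time depend only on the $\mathcal H^1$ norm of the data. The energy $\frac12\|u\|_{\mathcal H^1}^2+\frac14\|u\|_4^4$ is conserved. Since $W^{1,4}\subset L^\infty$, it follows that

$$\sup_t\|u(t)\|_{\mathcal H^1}+\sup_t\|u\|_{L^{8/d}([t,t+1];L^\infty)}\lesssim1. \tag{2}$$

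**(F4) Mehler's formula** (see [C, §3]). If $\sin\theta\ne0$, then for a constant $c_\theta$ of modulus one,

$$e^{-i\theta H/2}w(y)=\frac{c_\theta\, e^{\frac i2|y|^2\cot\theta}}{|\sin\theta|^{d/2}}\;\hat v\Big(\frac y{\sin\theta}\Big),\qquad v(x)=e^{\frac i2|x|^2\cot\theta}w(x).$$

In particular, $e^{-i\pi H/4}$ is the Fourier transform up to a constant of modulus one.

Let $f(t)=e^{itH}u(t)$. It has the same $\mathcal H^\sigma$ norms as $u(t)$. For $N\ge1$ put

$$\phi(x)=\big(\langle x\rangle^{2s}-N^{2s}\big)_+,\qquad Q(t)=N^{2s-2}+\int\phi\,\big(|f(t)|^2+|\hat f(t)|^2\big)\,dx.$$

Since $\phi\le\langle x\rangle^{2s}\le\phi+N^{2s-2}\langle x\rangle^2$, (F1) and (2) give

$$\|u(t)\|_{\mathcal H^s}^2\lesssim Q(t)\lesssim N^{2s-2}+\|u(t)\|_{\mathcal H^s}^2. \tag{3}$$

**Proposition.** *Let $\gamma=4-d-7\varepsilon$. If $a\le b\le a+\pi/8$, then*
$$|Q(b)-Q(a)|\lesssim N^{-\gamma}\|u(a)\|_{\mathcal H^s}^2.$$

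*Proof of the Theorem.* Since $\bar u(-t)$ is also a solution, we may assume $t\ge0$. The Proposition and (3) give $Q(b)\le(1+CN^{-\gamma})Q(a)$. Iterating,
$$Q(t)\le\exp\big(3CN^{-\gamma}(1+t)\big)\,Q(0).$$
Choose $N=(1+t)^{1/\gamma}$. Then (3) yields $\|u(t)\|_{\mathcal H^s}\lesssim\|u_0\|_{\mathcal H^s}+(1+t)^{(s-1)/\gamma}$. Now take $\varepsilon$ small. ∎

It remains to prove the Proposition. Fix $a$ and $b$, and put $A=\|u(a)\|_{\mathcal H^s}$.

## 3. Removing the time variable

### Parallelograms

For $x,p,q\in\mathbb R^d$ set
$$x_0=x,\qquad x_1=x+p,\qquad x_2=x+q,\qquad x_3=x+p+q.$$
Then

$$|x_0|^2-|x_1|^2-|x_2|^2+|x_3|^2=2\,p\cdot q. \tag{4}$$

Let $R_1\ge R_2\ge R_3\ge R_4$ be the numbers $\langle x_j\rangle$ in decreasing order. Each vertex is a signed sum of the other three, so $R_1\le3R_2$. The maps

$$(x,p,q)\mapsto(x,q,p),\qquad (x,p,q)\mapsto(x+q,p,-q) \tag{5}$$

generate the eight relabellings of the parallelogram. They preserve the measure $dx\,dp\,dq$, as well as $|p\cdot q|$, $|p||q|$ and the $R_j$.

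Call a kernel $K(x,p,q)\ge0$ **good** if, for all $h_j\ge0$,
$$\iiint K\,\prod_{j=0}^3h_j(x_j)\,dx\,dp\,dq\lesssim\prod_{j=0}^3\|h_j\|_2.$$

### The equation for $f$ and $\hat f$

From now on, $(w,\theta)$ denotes either $(f,\,2t)$ or $(\hat f,\,2t-\frac\pi2)$. In both cases there is a constant $c$ of modulus one such that
$$u=c\,e^{-i\theta H/2}w,\qquad |u|^2u=c\,e^{-i\theta H/2}(i\partial_tw).$$

Insert (F4) in these two identities. The function $|\hat v|^2\hat v$ is the Fourier transform of $(2\pi)^{-d}\iint v(x_1)v(x_2)\overline{v(x_3)}\,dp\,dq$. Using (4), we obtain

$$i\partial_tw(t,x)=\frac1{(2\pi|\sin\theta|)^d}\iint e^{-i(p\cdot q)\cot\theta}\,w(t,x_1)\,w(t,x_2)\,\overline{w(t,x_3)}\,dp\,dq. \tag{6}$$

Triple convolutions of $L^2_1$ functions converge absolutely for almost every $x$, by Young's inequality and the inclusion $L^2_1\subset L^{4/3}$.

### A time-independent majorant

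Let $\sigma\in\{1,s\}$. By (F2), $\|\partial_tf\|_{\mathcal H^\sigma}\lesssim\|u\|_\infty^2\|f\|_{\mathcal H^\sigma}$. Gronwall's lemma, (2) and (F1) then give, on $[a,b]$,

$$\|w(t)\|_{L^2_\sigma}\lesssim\|u(a)\|_{\mathcal H^\sigma},\qquad \|\partial_tw(t)\|_{L^2_\sigma}\lesssim\|u(t)\|_\infty^2\,\|u(a)\|_{\mathcal H^\sigma}. \tag{7}$$

In particular, $t\mapsto w(t,x)$ is absolutely continuous for almost every $x$. Define
$$g(x)=|w(a,x)|+\int_a^b|\partial_tw(t,x)|\,dt.$$
This function bounds both the supremum and the total variation of $w(\cdot,x)$ on $[a,b]$. By Minkowski's inequality, (7) and (2),

$$\|g\|_{L^2_1}\lesssim1,\qquad\|g\|_{L^2_s}\lesssim A. \tag{8}$$

**Lemma 1.** *Let $T\ge1$, and let $J\subset[a,b]$ be an interval on which $|\cot\theta|\le T$. Let $G(t)$ be a product of at most four factors $w(t,y_j)$ or $\overline{w(t,y_j)}$. Then for real $\omega\neq0$,*

$$\Big|\int_J\frac{e^{-i\omega\cot\theta}}{|\sin\theta|^d}\,G(t)\,dt\Big|\lesssim T^{d-2}\min\big(T,|\omega|^{-1}\big)\prod_jg(y_j).$$

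*Proof.* Let $E(t)$ be the primitive of $e^{-i\omega\cot\theta}|\sin\theta|^{-d}$ that vanishes at the left end of $J$. The substitution $\tau=\cot\theta$ gives
$$E(t)=\tfrac12\int e^{-i\omega\tau}\langle\tau\rangle^{d-2}\,d\tau,$$
the integral being over a subinterval of $[-T,T]$. Estimating directly, or integrating by parts, we get $|E|\lesssim T^{d-2}\min(T,|\omega|^{-1})$. Finally,
$$\Big|\int_JE'G\Big|\le\sup_J|E|\,\Big(\sup_J|G|+\int_J|G'|\Big)\le5\sup_J|E|\,\prod_jg(y_j).\qquad∎$$

We will also use the inequality $\min(T,|\omega|^{-1})\le T^\varepsilon|\omega|^{\varepsilon-1}$.

## 4. Dimension three

**Lemma 2.** *For $d=3$, the kernel $K=\dfrac{R_1^{1-3\varepsilon}}{R_3R_4\,|p\cdot q|^{1-\varepsilon}}$ is good.*

*Proof.* By symmetry, restrict all integrals to $|q|\le|p|$. Put
$$m=\min(\langle x_0\rangle,\langle x_1\rangle),\qquad m'=\min(\langle x_2\rangle,\langle x_3\rangle),\qquad L=R_1^{1-3\varepsilon}|p\cdot q|^{\varepsilon-1}.$$

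First, $mm'\le3R_3R_4$. Indeed, if the two vertices nearest the origin are $\{x_0,x_1\}$ or $\{x_2,x_3\}$, then $|q|\le|p|\le2R_3$. Hence $R_1\le3R_3$, while $mm'\le R_1R_4$. In every other case $mm'=R_3R_4$.

So $K\le3L/(mm')$. Writing $h_j=h_j(x_j)$, Cauchy–Schwarz gives
$$\iiint K\,h_0h_1h_2h_3\le3\Big(\iiint\frac L{m'^2}\,h_0^2h_1^2\Big)^{1/2}\Big(\iiint\frac L{m^2}\,h_2^2h_3^2\Big)^{1/2}.$$
The second map in (5) puts the second factor in the form of the first. It therefore suffices to prove

$$\sup_{x,\;p\neq0}\ \int_{|q|\le|p|}\frac L{m'^2}\,dq<\infty. \tag{9}$$

Fix $x$ and $p$, and let $R=\max(\langle x_0\rangle,\langle x_1\rangle)$. Then $|p|\le2R$ and $R_1\le3R$. Slice the ball $|q|\le|p|$ into the discs $D_\lambda$ on which $p\cdot q=\lambda|p|$, where $|\lambda|\le|p|$.

* If $|p|\le R/4$, then $m'\ge R/2$, so $\int_{D_\lambda}m'^{-2}\lesssim|p|^2/R^2$.
* If $|p|>R/4$, use $m'^{-2}\le\langle x_0+q\rangle^{-2}+\langle x_1+q\rangle^{-2}$. Since $D_\lambda$ is a flat disc of radius at most $2R$, we get $\int_{D_\lambda}m'^{-2}\lesssim\log(2+R)$.

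In both cases $\int_{D_\lambda}m'^{-2}\lesssim|p|R^{\varepsilon-1}$. So the integral in (9) is at most a constant times
$$R^{1-3\varepsilon}\cdot|p|R^{\varepsilon-1}\int_{-|p|}^{|p|}\big(|\lambda||p|\big)^{\varepsilon-1}d\lambda=\frac2\varepsilon\Big(\frac{|p|}R\Big)^{2\varepsilon}\lesssim1.\qquad∎$$

*Proof of the Proposition for $d=3$.* We show that the nonlinear part of the solution gains almost one derivative:

$$\|f(b)-f(a)\|_{\mathcal H^{s+1-3\varepsilon}}\lesssim A. \tag{10}$$

The left side equals $\|u(b)-e^{-i(b-a)H}u(a)\|_{\mathcal H^{s+1-3\varepsilon}}$. The equation and the bound (2) are invariant under time translation, so in proving (10) we may assume $a=\pi/16$.

Then $\pi/8\le|\theta|\le3\pi/8$ on $[a,b]$ for both choices of $(w,\theta)$, and so $|\cot\theta|\le3$. Integrating (6) and applying Lemma 1,
$$|w(b,x)-w(a,x)|\lesssim\iint|p\cdot q|^{\varepsilon-1}g(x_1)g(x_2)g(x_3)\,dp\,dq.$$

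Write $\{1,2,3\}=\{i,j,k\}$, with $\langle x_i\rangle$ the largest of the three. Then $\langle x_0\rangle\le3\langle x_i\rangle$ and $R_3R_4\le\langle x_j\rangle\langle x_k\rangle$. Hence
$$\langle x_0\rangle^{s+1-3\varepsilon}|p\cdot q|^{\varepsilon-1}\lesssim K\,\langle x_i\rangle^s\langle x_j\rangle\langle x_k\rangle.$$
Sum over the three choices of $i$. By Lemma 2 and (8), for every $h\ge0$,
$$\int h\,\langle x\rangle^{s+1-3\varepsilon}\,|w(b)-w(a)|\,dx\lesssim\|h\|_2\,\|g\|_{L^2_s}\|g\|_{L^2_1}^2\lesssim A\|h\|_2.$$
This holds for both $w=f$ and $w=\hat f$, so (10) follows from duality and (F1).

Now let $a$ be arbitrary. Since $\phi\le N^{-1+3\varepsilon}\langle x\rangle^{2s+1-3\varepsilon}$, estimates (10) and (7) give
$$|Q(b)-Q(a)|\le N^{-1+3\varepsilon}\sum_{w=f,\hat f}\|w(b)-w(a)\|_{L^2_{s+1-3\varepsilon}}\,\|w(b)+w(a)\|_{L^2_s}\lesssim N^{-1+3\varepsilon}A^2.\qquad∎$$

## 5. Dimension two

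**Lemma 3.** *For $d=2$, the following kernels are good:*
$$K_1=\frac1{(R_3R_4)^{1+\varepsilon}},\qquad K_2=\frac{(|p||q|)^{\frac12-\varepsilon}}{R_4^{1+\varepsilon}\,|p\cdot q|^{1-\varepsilon}}.$$

*Proof.* In the plane, Cauchy–Schwarz gives

$$\|\langle x\rangle^{-1-\varepsilon}h\|_1\lesssim\|h\|_2. \tag{11}$$

We have $K_1\le\sum_{j<k}(\langle x_j\rangle\langle x_k\rangle)^{-1-\varepsilon}$. In each term, use $x_j$, $x_k$ and a third vertex $y$ as coordinates. The Jacobian is one. For fixed $x_j$ and $x_k$, the fourth vertex is $\pm y$ plus a constant. Apply Cauchy–Schwarz in $y$, and then (11) in $x_j$ and $x_k$.

For $K_2$, symmetry lets us replace $R_4$ by $\langle x_0\rangle$. By (11), it then suffices to bound the integral in $p,q$ uniformly in $x$. After translating $h_1,h_2,h_3$, we may take $x=0$.

Write $p=re_\beta$ and $q=\rho e_{\beta+\alpha}$, where $e_\beta=(\cos\beta,\sin\beta)$. The integral becomes
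$$\int_0^{2\pi}\frac{d\alpha}{|\cos\alpha|^{1-\varepsilon}}\int_0^{2\pi}d\beta\iint_{r,\rho>0}\sqrt r\,h_1(re_\beta)\,\sqrt\rho\,h_2(\rho e_{\beta+\alpha})\,h_3(re_\beta+\rho e_{\beta+\alpha})\,dr\,d\rho.$$
The linear map $(r,\rho)\mapsto re_\beta+\rho e_{\beta+\alpha}$ has Jacobian $|\sin\alpha|$. By Cauchy–Schwarz, the inner double integral is at most
$$\Big(\int_0^\infty h_1(re_\beta)^2\,r\,dr\Big)^{1/2}\Big(\int_0^\infty h_2(\rho e_{\beta+\alpha})^2\,\rho\,d\rho\Big)^{1/2}\frac{\|h_3\|_2}{|\sin\alpha|^{1/2}}.$$
By Cauchy–Schwarz again, its integral in $\beta$ is at most $|\sin\alpha|^{-1/2}\|h_1\|_2\|h_2\|_2\|h_3\|_2$. Finally, $|\cos\alpha|^{\varepsilon-1}|\sin\alpha|^{-1/2}$ is integrable. ∎

**Lemma 4.** *The function $\Phi=\phi(x_0)-\phi(x_1)-\phi(x_2)+\phi(x_3)$ satisfies*
$$|\Phi|\lesssim\mathbf 1_{R_1>N}\,R_1^{2s-2}\Big(|p\cdot q|+R_3\sqrt{|p||q|}\Big).$$

*Proof.* Let $n_j=\langle x_j\rangle^2$. Relabelling preserves $|\Phi|$, so we may assume that $n_0$ is the smallest and that $n_2\le n_1$. On $[1,R_1^2]$, the function $n\mapsto(n^s-N^{2s})_+$ has Lipschitz constant at most $\mu=s\,\mathbf 1_{R_1>N}R_1^{2s-2}$. Hence
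$$|\Phi|\le\mu\,\big(|n_3-n_1|+n_2-n_0\big).$$

If $n_3\le n_1$, the bracket equals $-2p\cdot q$ by (4).

Otherwise $n_0\le n_2\le n_1<n_3$, so $\langle x_2\rangle=R_3$, and the bracket equals $2p\cdot q+2(n_2-n_0)$. The difference $\langle x_2\rangle-\langle x_0\rangle$ is at most $|q|$. It is also at most $\langle x_1\rangle-\langle x_0\rangle\le|p|$. Therefore $n_2-n_0\le2R_3\sqrt{|p||q|}$. ∎

*Proof of the Proposition for $d=2$.* For each choice of $(w,\theta)$, let $P(t)=\int\phi\,|w(t)|^2dx$. We must show that $|P(b)-P(a)|\lesssim N^{-2+7\varepsilon}A^2$.

Put $T=N^4$. The times in $[a,b]$ at which $|\cot\theta|>T$, including any pole, form a possibly empty interval $B$ of length at most $1/T$. By (7) and (2),
$$\int_B|P'|\,dt\lesssim A^2\int_B\|u\|_\infty^2\,dt\lesssim A^2|B|^{1/2}\le N^{-2}A^2.$$

The rest of $[a,b]$ consists of at most two intervals $J$, on which $|\cot\theta|\le T$. Set
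$$W=e^{-i(p\cdot q)\cot\theta}\,\overline{w(t,x_0)}\,w(t,x_1)\,w(t,x_2)\,\overline{w(t,x_3)}.$$
The first map in (5) preserves $W$, and the second conjugates it. So (6) gives
$$P'=\frac1{2\pi^2\sin^2\theta}\iiint\phi(x_0)\operatorname{Im}W=\frac1{8\pi^2\sin^2\theta}\iiint\Phi\operatorname{Im}W.$$
These integrals converge absolutely, uniformly in $t$. This follows from Lemma 3 and (8), since $|W|\le\prod_jg(x_j)$ and $\phi(x_k)\lesssim R_1^sR_2^s\le K_1\prod_j\langle x_j\rangle^s$.

By Fubini's theorem and Lemma 1,
$$\Big|\int_JP'\,dt\Big|\lesssim\iiint|\Phi|\min\big(T,|p\cdot q|^{-1}\big)\prod_{j=0}^3g(x_j).$$
Lemma 4, together with $|p|,|q|\le2R_1$ and $R_1\le3R_2$, gives
$$\begin{aligned}|\Phi|\min\big(T,|p\cdot q|^{-1}\big)&\lesssim\mathbf 1_{R_1>N}\,R_1^{2s-2}\Big(1+T^\varepsilon\frac{R_3\sqrt{|p||q|}}{|p\cdot q|^{1-\varepsilon}}\Big)\\&\lesssim\mathbf 1_{R_1>N}\,T^\varepsilon R_1^{2s-2+3\varepsilon}R_3R_4\,(K_1+K_2)\\&\lesssim N^{-2+7\varepsilon}\,R_1^sR_2^sR_3R_4\,(K_1+K_2).\end{aligned}$$
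Sum over the orderings of the four vertices, and apply Lemma 3 and (8):
$$\Big|\int_JP'\,dt\Big|\lesssim N^{-2+7\varepsilon}\,\|g\|_{L^2_s}^2\|g\|_{L^2_1}^2\lesssim N^{-2+7\varepsilon}A^2.\qquad∎$$

This completes the proof of the Theorem.

**Remark.** The defocusing sign was used only to bound $\sup_t\|u(t)\|_{\mathcal H^1}$. The Theorem therefore also holds for global focusing solutions that stay bounded in $\mathcal H^1$, as considered in [PTV], with $C$ depending on that bound.

## References

[B1] J. Bourgain, *On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE*, Int. Math. Res. Not. (1996), 277–304.

[B2] J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Int. Math. Res. Not. (1998), 253–283.

[BHT] I. Bejenaru, S. Herr, D. Tataru, *A convolution estimate for two-dimensional hypersurfaces*, Rev. Mat. Iberoam. 26 (2010), 707–728.

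[BPT] N. Burq, A. Poiret, L. Thomann, *Bilinear Strichartz estimates and almost sure global solutions for the nonlinear Schrödinger equation*, arXiv:2304.10979.

[C] R. Carles, *Nonlinear Schrödinger equation with time dependent potential*, Commun. Math. Sci. 9 (2011), 937–964; arXiv:0910.4893.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Resonant decompositions and the I-method for the cubic nonlinear Schrödinger equation on $\mathbb R^2$*, Discrete Contin. Dyn. Syst. 21 (2008), 665–686.

[DG] J. Dziubański, P. Głowacki, *Sobolev spaces related to Schrödinger operators with polynomial potentials*, Math. Z. 262 (2009), 881–894.

[GHT] P. Germain, Z. Hani, L. Thomann, *On the continuous resonant equation for NLS. I. Deterministic analysis*, J. Math. Pures Appl. 105 (2016), 131–163.

[PTV] F. Planchon, N. Tzvetkov, N. Visciglia, *Growth of Sobolev norms for 2d NLS with harmonic potential*, Rev. Mat. Iberoam. 39 (2023), 1405–1436.

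[S] V. Sohinger, *Bounds on the growth of high Sobolev norms of solutions to 2D Hartree equations*, Discrete Contin. Dyn. Syst. 32 (2012), 3733–3771.

[SZZ] Y. Song, R. Zhang, J. Zheng, *On growth of Sobolev norms for cubic Schrödinger equation with harmonic potential in dimensions $d=2,3$*, arXiv:2506.17731.

[T] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, Amer. Math. Soc., 2006.

[Tk] H. Takaoka, *On the growth of Sobolev norm for the cubic NLS on two dimensional product space*, J. Differential Equations 394 (2024), 296–319.
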